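\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Strong attractors up to the critical exponent]{Strong Attractors for the Strongly Damped Wave Equation with $p$-Laplacian up to the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $u_{tt}-\Delta u_t-\Delta_pu+f(u)=g$ in a bounded domain $\Omega\subset\R^n$. We prove that it has a strong global attractor in $W_0^{1,p}(\Omega)\times L^2(\Omega)$ for every $p>2$ if $n\le2$, and for $2<p\le\frac{2n}{n-2}$ if $n\ge3$. In the same range, critical exponent included, we prove the energy equality and uniqueness for all finite energy weak solutions, under a local Lipschitz condition on $f$. For $n=1$ the attractor is bounded in $C^{1,\alpha}\times C^{1,\alpha}$ with the optimal exponent $\alpha=\frac1{2(p-1)}$. For supercritical $p$ we obtain a global attractor which attracts in $W_0^{1,q_1}(\Omega)\times L^{q_2}(\Omega)$ for all $q_1<p$ and $q_2<2$, and also in the energy norm after averaging over unit time intervals.
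\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with smooth boundary. The subject of this paper is the long time behaviour of the equation
\begin{equation}\label{eq}
u_{tt}-\Delta u_t-\Delta_pu+f(u)=g,\qquad \Delta_pu=\dv\left(|\nabla u|^{p-2}\nabla u\right),\quad p>2.
\end{equation}
Equations of this type describe viscoelastic bodies of Kelvin--Voigt type with a nonlinear stress law. For $p=2$ there is an extensive theory of attractors; see, for instance, \cite{CC,PZ}. For nonlinear but non-degenerate stress laws, Chen, Guo and Wang \cite{CGW} constructed an attractor for $H^2$-solutions in one dimension. Kalantarov and Zelik \cite{KZ} treated a general class of three dimensional equations containing the additional term $-\Delta u$. For $p<6$ they proved uniqueness of energy solutions and obtained an attractor which attracts in $H_0^1\times L^2$, a topology weaker than that of the energy space. They reached the critical growth only for strong solutions. Existence of weak solutions for related models is studied in \cite{FD,KR,KLST}. In \cite{KLST} the energy equality is proved on the torus, also for nonconvex systems, provided that $\nabla u\in L^\infty(0,T;H^1)$ and either $n=2$, or $n=3$ and $p\le4$.

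The work closest to ours is that of Khanmamedov and \c{S}en \cite{KS}, who considered \eqref{eq} for $n=1$. They constructed weak local attractors for all $p>2$. For $2<p<4$ they obtained a strong global attractor in $W_0^{1,p}\times L^2$, bounded in $W^{1,\infty}\times W^{1,\infty}$. In \cite[Remark 2.1]{KS} they left open the existence of a strong global attractor for $p\ge4$ in one dimension and for $p>2$ in several dimensions.

We answer this question affirmatively whenever $(n-2)p\le2n$. This covers all $p>2$ in dimensions one and two, and $2<p\le6$ in dimension three. It is exactly the range in which the energy is subcritical or critical: for $f=g=0$ the scaling $u\mapsto\mu^{(4-p)/(p-2)}u(\mu^2t,\mu x)$ preserves \eqref{eq} and multiplies the energy by $\mu^{2p/(p-2)-n}$. In one dimension we also find the optimal H\"older regularity of the attractor. For supercritical $p$ our results are partial; see Theorem \ref{T2} and Remark \ref{R1}.

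The main difficulty is that $u_t$ is not an admissible test function. In \cite{KS} this is overcome by first proving that the attractor is regular, which is where $n=1$ and $p<4$ are needed. Our proof of compactness uses no regularity of the attractor. We first show that shifted trajectories converge strongly at almost every time. This step develops the monotonicity argument of \cite[Lemma 3.1]{KS} and is related to the propagation of compactness in \cite{FD}. Asymptotic compactness then reduces to the continuity of complete trajectories in the energy space, as in the work of Ball \cite{Ball}, Rosa \cite{Rosa}, and Cheskidov and Foias \cite{CF} on the Navier--Stokes equations. The main new step is the proof of this continuity. On a time interval of length $h$ we split the velocity at the level $\varepsilon/h$ in the spectrum of $-\Delta$. The equation keeps the low modes almost constant, and the dissipation makes the high modes small. The same splitting, applied to second differences in time, gives the energy equality for every weak solution. Once continuity is known, the uniqueness method of \cite{KZ} extends to the critical exponent.

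Section 2 contains the definitions and the main results. In Section 3 we construct the attractor for arbitrary $n$ and $p>2$. Section 4 deals with continuity, the energy equality and uniqueness. In Section 5 we show that the attractor is strong and regular. Auxiliary lemmas are collected in the appendix.

\section{Statement of the problem and main results}

We consider the problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u_t-\Delta_pu+f(u)=g(x) & \text{in }(0,\infty)\times\Omega,\\
u=0 & \text{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=u_0,\quad u_t(0,\cdot)=u_1 & \text{in }\Omega.
\end{array}
\right.
\end{equation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Let $X=W_0^{1,p}(\Omega)$ with the norm $\|\nabla u\|_p$, let $\langle\cdot,\cdot\rangle$ be the pairing of $X^*$ and $X$, and put $\cH=X\times L^2(\Omega)$. Throughout the paper we assume that
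\begin{gather}
p>2,\qquad g\in L^2(\Omega),\label{H1}\\
f\in C(\R),\qquad\liminf_{|s|\to\infty}\frac{f(s)}{|s|^{p-2}s}>-\lambda^p,\qquad\text{where }\lambda=\inf_{0\ne\phi\in X}\frac{\|\nabla\phi\|_p}{\|\phi\|_p},\label{H2}\\
\text{if $p\le n$, then }|f(s)|\le C(1+|s|^{r-1})\text{ for some $r\ge2$ with }(n-p)r<np.\label{H3}
\end{gather}
The next two conditions are assumed only where stated:
\begin{gather}
(n-2)p\le2n,\label{crit}\\
f\in C^1(\R),\text{ and if $p\le n$, then }|f'(s)|\le C(1+|s|^\gamma),\quad\gamma\ge0,\ (n-p)\gamma\le2p.\label{lip}
\end{gather}
Note that \eqref{lip} implies \eqref{H3}. If $n\le2$, then \eqref{H3} and \eqref{crit} are void, and \eqref{lip} only says that $f\in C^1(\R)$.

With $F(s)=\int_0^sf(z)\,dz$, the energy is
\[
E(u,w)=\frac12\|w\|^2+\Pi(u),\qquad\Pi(u)=\frac1p\|\nabla u\|_p^p+\int_\Omega F(u)\,dx-(g,u).
\]
The set of stationary points is $\cN=\{(z,0)\in\cH:-\Delta_pz+f(z)=g\}$.

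\begin{definition}
Let $J\subset\R$ be a closed interval, possibly unbounded. A function $u$ is a \emph{weak solution} on $J$ if it satisfies \eqref{eq} in the sense of distributions and, for every compact interval $K\subset J$,
\[
u\in L^\infty(K;X),\qquad u_t\in L^\infty(K;L^2(\Omega))\cap L^2(K;H_0^1(\Omega)).
\]
\end{definition}

For such a function $u_{tt}\in L^2(K;X^*)$, and $\xi_u(t):=(u(t),u_t(t))$ is weakly continuous in $\cH$.

\begin{definition}
A weak solution on $J$ is \emph{dissipative} if
\begin{equation}\label{EI}
E(\xi_u(t))+\int_s^t\|\nabla u_t\|^2d\tau\le E(\xi_u(s))\qquad\text{for all }t\in J,\ t\ge s,
\end{equation}
holds for almost every $s\in J$, including the left endpoint of $J$ if there is one. Such times $s$ are called \emph{admissible}. A \emph{complete trajectory} is a dissipative solution on $\R$ for which $\xi_u$ is bounded in $\cH$.
\end{definition}

For $B\subset\cH$, let $\mathcal S(B)$ be the set of dissipative solutions on $[0,\infty)$ with $\xi_u(0)\in B$. We put
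\[
S(t)B=\{\xi_u(t):u\in\mathcal S(B)\},\qquad\cA=\{\xi_u(0):u\text{ is a complete trajectory}\}.
\]
The unstable set $\mathcal M^u(\cN)$ consists of the values $\xi_u(0)$ of those dissipative solutions on $\R$ for which $\dist_\cH(\xi_u(t),\cN)\to0$ as $t\to-\infty$.

\begin{definition}
The set $\cA$ \emph{attracts in} a normed space $Y\supset\cH$ if
\[
\lim_{t\to\infty}\ \sup_{\varphi\in S(t)B}\dist_Y(\varphi,\cA)=0\qquad\text{for every bounded }B\subset\cH.
\]
It is a \emph{strong global attractor} if it is compact in $\cH$, attracts in $\cH$, and satisfies $S(t)\cA=\cA$ for all $t\ge0$.
\end{definition}

When solutions are unique, this is the usual notion of a strong global attractor for a semigroup, as in \cite{KS}. We begin with well-posedness. Part (i) below is essentially known (compare \cite{FD,KZ,KR}).

\begin{theorem}\label{T1}
Let \eqref{H1}--\eqref{H3} hold.
\begin{enumerate}
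\item[(i)] For every $(u_0,u_1)\in\cH$, problem \eqref{P} has a dissipative solution on $[0,\infty)$.
\item[(ii)] If \eqref{crit} holds, then $\xi_u\in C(J;\cH)$ for every dissipative solution $u$ on $J$.
\item[(iii)] If \eqref{crit} and \eqref{lip} hold, then every weak solution satisfies \eqref{EI} with equality for all $s\le t$, and the weak solution of \eqref{P} is unique. The map $(t,\varphi)\mapsto S(t)\varphi$ is continuous from $[0,\infty)\times\cH$ to $\cH$. For every compact $B\subset\cH$ and every $T>0$,
\begin{equation}\label{stab}
\|S(t)\varphi-S(t)\tilde\varphi\|_{H_0^1\times H^{-1}}\le C(B,T)\|\varphi-\tilde\varphi\|_{H_0^1\times H^{-1}},\qquad\varphi,\tilde\varphi\in B,\ t\in[0,T].
\end{equation}
\end{enumerate}
\end{theorem}

The next theorem holds in every dimension and for every $p>2$.

\begin{theorem}\label{T2}
Let \eqref{H1}--\eqref{H3} hold. Then $\cA$ is nonempty and weakly compact in $\cH$, and $\cA=\mathcal M^u(\cN)$. Moreover:
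\begin{enumerate}
\item[(i)] $\cA$ is compact in, and attracts in, $W_0^{1,q_1}(\Omega)\times L^{q_2}(\Omega)$ for all $1\le q_1<p$ and $1\le q_2<2$.
\item[(ii)] Every dissipative solution on $[0,\infty)$ satisfies $\dist_\cH(\xi_u(t),\cN)\to0$ as $t\to\infty$. For every bounded $B\subset\cH$,
\[
\lim_{t\to\infty}\ \sup_{u\in\mathcal S(B)}\int_t^{t+1}\dist_\cH(\xi_u(\tau),\cA)\,d\tau=0.
\]
\item[(iii)] $\cA$ is a strong global attractor if and only if $\xi_u\in C(\R;\cH)$ for every complete trajectory $u$. This is the case, with $\cA=\cN$, if $E$ is constant on $\cN$.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{T3}
Let \eqref{H1}--\eqref{crit} hold. Then $\cA=\mathcal M^u(\cN)$ is a strong global attractor in $W_0^{1,p}(\Omega)\times L^2(\Omega)$. Moreover:
\begin{enumerate}
\item[(i)] If \eqref{lip} holds, then $\cA$ is bounded in $W_0^{1,2p-2}(\Omega)\times H_0^1(\Omega)$.
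\item[(ii)] If $\Omega=(0,1)$, then $\cA$ is bounded in $C^{1,\alpha}[0,1]\times C^{1,\alpha}[0,1]$, where $\alpha=\frac1{2(p-1)}$. For each $p>2$ this exponent cannot be increased, even when $f=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R1}
For $n\ge3$ and $p>\frac{2n}{n-2}$ we prove neither uniqueness nor, for general $f$, the compactness of $\cA$ in $\cH$. In that range the question of \cite{KS} remains open, and Theorem \ref{T2} reduces it to the continuity of complete trajectories. Condition \eqref{crit} cannot be removed from Theorem \ref{T1}(iii): by Lemma \ref{A3}, estimate \eqref{stab} fails for every supercritical $p$.
\end{remark}

\section{Weak global attractor}

In this section we assume only \eqref{H1}--\eqref{H3}. The letters $c$ and $C$ denote positive constants which may change from line to line. For $u,v\in X$ we put
\[
I(u,v)=-\langle\Delta_pu-\Delta_pv,u-v\rangle.
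\]
The elementary properties of $I$, $f$ and $E$ that we need are listed in Lemmas \ref{A1} and \ref{A2}. We denote by $A$ the operator $-\Delta$ in $L^2(\Omega)$ with $D(A)=H^2(\Omega)\cap H_0^1(\Omega)$.

By Lemma \ref{A2}, a dissipative solution on $[a,\infty)$ with $\|\xi_u(a)\|_\cH\le R$ satisfies
\begin{equation}\label{bound}
\sup_{t\ge a}\|\xi_u(t)\|_\cH+\int_a^\infty\|\nabla u_t\|^2dt\le C(R).
\end{equation}
Every weak solution on $[s,t]$ satisfies
\begin{equation}\label{test}
(u_t,\psi)\Big|_s^t+\int_s^t\Big[-(u_t,\psi_t)+(\nabla u_t,\nabla\psi)+\langle-\Delta_pu+f(u)-g,\psi\rangle\Big]d\tau=0
\end{equation}
for all $\psi\in L^2(s,t;X)\cap H^1(s,t;L^2(\Omega))$. This is clear for $\psi\in C^1([s,t];X)$, and the general case follows by reflecting and mollifying $\psi$ in time. By ``testing'' we always mean an application of \eqref{test}.

\begin{lemma}\label{L31}
For every $\varphi\in\cH$ there is a dissipative solution on $[0,\infty)$ with $\xi_u(0)=\varphi$.
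\end{lemma}

\begin{proof}
Let $e_j\in C_c^\infty(\Omega)$ be orthonormal in $L^2(\Omega)$, with span dense in $X$. Let $u_m$ be Galerkin solutions in the span of $e_1,\dots,e_m$ with $\xi_{u_m}(0)\to\varphi$ in $\cH$. They exist by Peano's theorem and satisfy the energy equality, so they are global and obey \eqref{bound}.

For fixed $j$ and $T$, the functions $(u_m,e_j)$ are bounded in $H^2(0,T)$. Hence there is a function $u$ obeying \eqref{bound} such that, along a subsequence, $(u_m,e_j)\to(u,e_j)$ in $C^1[0,T]$ for all $j$ and $T$. Then $\xi_{u_m}(t)\rightharpoonup\xi_u(t)$ in $\cH$ for every $t$. The $L^2$-orthogonal projections onto the span of $e_1,\dots,e_k$ converge to the identity in $\mathcal L(H_0^1,L^2)$, so $u_{mt}\to u_t$ in $L^2(0,T;L^2)$. We may also assume that $\Delta_pu_m\to\chi$ weakly star in $L^\infty(0,\infty;X^*)$. Then $u$ satisfies \eqref{test} with $\chi$ in place of $\Delta_pu$.

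The Galerkin equations give
\[
\int_0^T\|\nabla u_m\|_p^pdt=\int_0^T\Big[\|u_{mt}\|^2-\langle f(u_m)-g,u_m\rangle\Big]dt-\Big[(u_{mt},u_m)+\frac12\|\nabla u_m\|^2\Big]_0^T.
\]
We use the weak lower semicontinuity of $\|\nabla u_m(T)\|$ and compare with the limit equation tested by $u$. This shows that the upper limit of the left side is at most $-\int_0^T\langle\chi,u\rangle dt$. Therefore $\int_0^TI(u_m,u)\,dt\to0$. By \eqref{mon}, $u_m\to u$ in $L^p(0,T;X)$, and so $\chi=\Delta_pu$. Along a further subsequence, $\xi_{u_m}(s)\to\xi_u(s)$ in $\cH$ for almost every $s$ and for $s=0$. For these $s$, \eqref{EI} follows by lower semicontinuity.
\end{proof}

\begin{lemma}\label{L32}
Let $u_m$ be dissipative solutions on intervals $J_m$, with $\xi_{u_m}$ uniformly bounded in $\cH$. Assume one of the following:
\begin{enumerate}
\item[(a)] $J=\R$, and either $J_m=\R$ or $J_m=[a_m,\infty)$ with $a_m\to-\infty$;
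\item[(b)] $J=J_m=[0,\infty)$, and $\xi_{u_m}(0)$ converges in $\cH$.
\end{enumerate}
Then there is a dissipative solution $u$ on $J$, with $\xi_u$ bounded in $\cH$, such that along a subsequence:
\begin{enumerate}
\item[(i)] $\xi_{u_m}(t)\to\xi_u(t)$ in $\cH$ for almost every $t\in J$;
\item[(ii)] for every $t\in J$, $\xi_{u_m}(t)\to\xi_u(t)$ weakly in $\cH$ and strongly in $W_0^{1,q_1}\times L^{q_2}$, where $1\le q_1<p$ and $1\le q_2<2$;
\item[(iii)] if $\xi_u:J\to\cH$ is continuous at $t$ and $J\ni t_m\to t$, then $\xi_{u_m}(t_m)\to\xi_u(t)$ in $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each compact interval $K\subset J$, the functions $u_{mt}$ are bounded in $L^2(K;H_0^1)$ and the $u_{mtt}$ are bounded in $L^2(K;X^*)$. By the Arzel\`a--Ascoli theorem and the Aubin--Lions lemma, there is a function $u$ with the regularity of a weak solution such that, along a subsequence and for every $K$,
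\begin{equation}\label{conv}
\xi_{u_m}\to\xi_u\ \text{ in }C(K;L^2\times X^*),\qquad u_{mt}\to u_t\ \text{ in }L^2(K;L^2).
\end{equation}
In particular, $\xi_{u_m}(t_m)\rightharpoonup\xi_u(t)$ in $\cH$ whenever $t_m\to t$.

Put $v_m=u_m-u$ and $y_m=\|\nabla v_m\|^2$. The functions $y_m$ are uniformly bounded and equicontinuous, so we may assume that $y_m\to y$ locally uniformly, with $y$ bounded on $J$. Testing the equation for $u_m$ by $v_m$, we get
\begin{multline*}
\frac12y_m\Big|_s^t+\int_s^tI(u_m,u)\,d\tau=-(u_{mt},v_m)\Big|_s^t+\int_s^t(u_{mt},v_{mt})\,d\tau\\
+\int_s^t\langle\Delta u_t+\Delta_pu-f(u_m)+g,v_m\rangle\,d\tau.
\end{multline*}
The first two terms on the right tend to zero by \eqref{conv}. So does the third, by dominated convergence, because $v_m(\tau)\rightharpoonup0$ in $X$ and $f(u_m(\tau))\to f(u(\tau))$ in $X^*$. Thus
\begin{equation}\label{defect}
2\lim_{m\to\infty}\int_s^tI(u_m,u)\,d\tau=y(s)-y(t),\qquad s\le t.
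\end{equation}
Hence $y$ is nonincreasing. Since $I(u_m,u)\ge cy_m^{p/2}$ by \eqref{mon}, we also obtain
\[
c(t-s)y(t)^{p/2}\le y(s).
\]
In case (a) we let $s\to-\infty$, and in case (b) we use $y(0)=0$. In both cases $y\equiv0$.

Now \eqref{defect} and \eqref{mon} give $u_m\to u$ in $L^p(K;X)$. So $u$ is a weak solution, and (i) holds along a further subsequence. Let $G$ be the set of times $s$ which are admissible for $u_m$ for all large $m$ and at which $\xi_{u_m}(s)\to\xi_u(s)$ in $\cH$. This set has full measure, and it contains $0$ in case (b). By lower semicontinuity, every $s\in G$ is admissible for $u$. Thus $u$ is dissipative.

In (ii), the convergence of the first components follows from $y(t)=0$ and the bound in $X$. For the second components we may assume that $t$ is an interior point of $J$. Choose $s\in G\cap(t-1,t)$, and put
\[
\ell_m=\Delta_pu_m-\Delta_pu-f(u_m)+f(u).
\]
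These functions are uniformly bounded in $X^*$ and tend to zero in $X^*$ at almost every time. The semigroup $e^{-\tau A}$ is analytic on $L^p(\Omega)$, and its generator has domain $W^{2,p}\cap W_0^{1,p}$ (see \cite[Section 7.3]{Pazy}). By interpolation, $\|e^{-\tau A}\phi\|_X\le C\tau^{-1/2}\|\phi\|_p$ for $0<\tau\le1$. We test the equation for $v_m$ by $e^{-(t-\tau)A}\phi$, with $\phi\in C_c^\infty(\Omega)$, and obtain
\[
\|v_{mt}(t)\|_{p/(p-1)}\le C\|v_{mt}(s)\|+C\int_s^t(t-\tau)^{-1/2}\|\ell_m(\tau)\|_{X^*}d\tau\longrightarrow0.
\]
Together with the bound in $L^2(\Omega)$, this proves (ii).

For (iii), let $s\in G$ with $s<t$, or let $s=0$ if $t=0$ in case (b). Then
\[
\limsup_{m\to\infty}E(\xi_{u_m}(t_m))\le\lim_{m\to\infty}E(\xi_{u_m}(s))=E(\xi_u(s)).
\]
Letting $s\to t$, we see that the upper limit is at most $E(\xi_u(t))$. Lemma \ref{A2} now gives strong convergence.
\end{proof}

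\begin{lemma}\label{L33}
Let $u$ be a dissipative solution on $[0,\infty)$ and $t_m\to\infty$, or let $u$ be a complete trajectory and $|t_m|\to\infty$. Then a subsequence of $\xi_u(t_m)$ converges in $\cH$ to a point of $\cN$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L32} to $u(\cdot+t_m)$. Since $\|\nabla u_t\|^2$ is integrable over the whole interval of definition, the limit solution does not depend on time. It is therefore stationary and continuous, and Lemma \ref{L32}(iii) applies at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{L31} and \ref{L33}, we have $\emptyset\ne\cN\subset\cA\subset\mathcal M^u(\cN)$, and the first assertion of (ii) holds. Since $\cN$ is bounded, \eqref{bound} gives $\mathcal M^u(\cN)\subset\cA$. For a complete trajectory $u$, we let $s\to-\infty$ through admissible times and use Lemma \ref{L33}. This yields
\begin{equation}\label{Abound}
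E(\xi_u(t))+\int_{-\infty}^t\|\nabla u_t\|^2d\tau\le\sup_\cN E<\infty,\qquad t\in\R.
\end{equation}
Hence $\cA$ is bounded in $\cH$. Its compactness properties follow from Lemma \ref{L32}(ii), applied to sequences of complete trajectories.

Let $B$ be bounded, $u_m\in\mathcal S(B)$ and $t_m\to\infty$. By \eqref{bound}, Lemma \ref{L32} applies to $u_m(\cdot+t_m)$. The limit $u$ is a complete trajectory, so $\xi_u(t)\in\cA$ for all $t$. Parts (ii) and (i) of that lemma give the attraction properties in (i) and (ii) of the theorem, respectively.

Suppose that all complete trajectories are continuous. Then the same two arguments, with Lemma \ref{L32}(iii), show that $\cA$ is compact in $\cH$ and attracts in $\cH$. Moreover, every time is admissible for a complete trajectory, so $\cA\subset S(t)\cA$. A complete trajectory on $(-\infty,0]$, followed by any dissipative solution starting from its value at $0$, is again a complete trajectory. Hence $S(t)\cA\subset\cA$. Conversely, if $\cA$ is compact in $\cH$, then every weakly continuous curve in $\cA$ is strongly continuous.

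Finally, let $E$ be constant on $\cN$. Letting $t\to\infty$ in \eqref{Abound} and using Lemma \ref{L33}, we find $u_t\equiv0$ for every complete trajectory.
\end{proof}

\section{Continuity, energy equality and uniqueness}

From now on, until the appendix, we also assume \eqref{crit}. Put $\|\cdot\|_{-k}=\|A^{-k/2}\cdot\|$ for $k=1,2$. By \eqref{crit} and the Sobolev embedding, $D(A)\subset X$. Thus
\begin{equation}\label{emb}
\|A^{-1}\phi\|_X\le C\|\phi\|,\qquad\|\ell\|_{-2}\le C\|\ell\|_{X^*}.
\end{equation}
This is the only way in which \eqref{crit} is used. By the equation, every weak solution satisfies
\begin{equation}\label{utt}
\|u_{tt}\|_{-2}\le\|u_t\|+C\|\Delta_pu-f(u)+g\|_{X^*}\le C(R)
\end{equation}
almost everywhere on any interval on which $\|\xi_u\|_\cH\le R$.

Let $P_\Lambda$ be the spectral projection of $A$ onto the eigenvalues not exceeding $\Lambda$, and let $Q_\Lambda=1-P_\Lambda$. Then
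\begin{equation}\label{proj}
\|P_\Lambda\phi\|\le\Lambda\|\phi\|_{-2},\qquad\|Q_\Lambda\phi\|\le\Lambda^{-1/2}\|\nabla Q_\Lambda\phi\|\le\Lambda^{-1/2}\|\nabla\phi\|.
\end{equation}
We first show that every time is a Lebesgue point of $\xi_u$.

\begin{lemma}\label{L41}
Let $u$ be a weak solution on $J$. Then, for every $t_0\in J$,
\[
\frac1h\int_{t_0}^{t_0+h}\|\xi_u(t)-\xi_u(t_0)\|_\cH\,dt\to0\qquad\text{as }h\to0,\quad t_0+h\in J.
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$; the number $h$ may have either sign. Write $w=u_t$, fix $\varepsilon>0$, and put $\Lambda=\varepsilon/|h|$. By \eqref{utt} and \eqref{proj}, for almost every $t$ between $0$ and $h$,
\[
\|w(t)-w(0)\|\le C\varepsilon+\Lambda^{-1/2}\|\nabla w(t)\|+\|Q_\Lambda w(0)\|.
\]
Hence
\[
\frac1h\int_0^h\|w(t)-w(0)\|^2dt\le C\varepsilon^2+\frac3\varepsilon\left|\int_0^h\|\nabla w\|^2dt\right|+3\|Q_\Lambda w(0)\|^2.
\]
Letting first $h\to0$ and then $\varepsilon\to0$, we obtain
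\begin{equation}\label{kin}
\lim_{h\to0}\frac1h\int_0^h\|w(t)-w(0)\|^2dt=0.
\end{equation}

Next we test the equation by $v(t)=u(t)-u(0)$ and divide by $h$:
\begin{multline*}
\frac1h\int_0^hI(u(t),u(0))\,dt=\frac1h\int_0^h\|w\|^2dt-\Big(w(h),\frac{v(h)}h\Big)-\frac{\|\nabla v(h)\|^2}{2h}\\
+\frac1h\int_0^h\langle\Delta_pu(0)-f(u(t))+g,v(t)\rangle\,dt.
\end{multline*}
By \eqref{kin}, the first term on the right tends to $\|w(0)\|^2$, and $v(h)/h\to w(0)$ strongly in $L^2(\Omega)$. Since $w(h)\rightharpoonup w(0)$, the first two terms cancel in the limit. The modulus of the third term is at most $\frac12|\int_0^h\|\nabla w\|^2dt|$, which tends to zero. The last term tends to zero because $v(t)\rightharpoonup0$ in $X$ and $f(u(t))\to f(u(0))$ in $X^*$ as $t\to0$. So the left side tends to zero. Together with \eqref{mon} and \eqref{kin}, this proves the lemma.
\end{proof}

\begin{lemma}\label{L42}
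Let $u$ be a weak solution on $J$. Suppose that the inequality in \eqref{EI} holds for all $s\le t$ in a set $G\subset J$ of full measure. Then it holds for all $s\le t$ in $J$, and $\xi_u\in C(J;\cH)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L41}, each $t_0\in J$ can be approached, from each side available in $J$, by times $t_k\in G$ such that $\xi_u(t_k)\to\xi_u(t_0)$ in $\cH$. Hence the inequality extends to all $s\le t$, and $E(\xi_u(\cdot))$ is nonincreasing. Its one-sided limits at $t_0$ may be computed along the same sequences, so they equal $E(\xi_u(t_0))$. Thus $E(\xi_u(\cdot))$ is continuous. Since $\xi_u$ is weakly continuous, Lemma \ref{A2} shows that it is strongly continuous.
\end{proof}

The next lemma does not assume an energy inequality. We write $\delta_h\phi(t)=\phi(t+h)-\phi(t)$.

\begin{lemma}\label{L43}
Let \eqref{lip} hold, and let $u$ be any weak solution on $J$. Then $\xi_u\in C(J;\cH)$, and \eqref{EI} holds with equality for all $s\le t$ in $J$.
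\end{lemma}

\begin{proof}
Write $w=u_t$ and $I_h(t)=I(u(t+h),u(t))$.

\emph{Step 1: half a derivative in time.} Fix a smooth function $\eta$ with compact support in the interior of $J$, and a compact interval $K\subset J$ containing a neighbourhood of this support. For small $h>0$ put
\[
k(h)=\Big(\int\eta^2\|\delta_hw\|^2dt\Big)^{1/2}.
\]
The constants below depend on $u$ and $\eta$, but not on $h$ or $\varepsilon$. We claim that
\begin{equation}\label{half}
\int\eta^2\left(\|\delta_hw\|^2+I_h\right)dt=o(h)\qquad\text{as }h=2^{-j}\to0.
\end{equation}

Since $w\in L^2(K;H_0^1)$, the integral of $\|\nabla\delta_hu\|^2$ over the support of $\eta$ is $O(h^2)$. Testing the equation for $\delta_hu$ by $\eta^2\delta_hu$ and using \eqref{flip}, we find
\begin{equation}\label{equi}
\begin{split}
\int\eta^2I_h\,dt&=k(h)^2-\frac12\int(\eta^2)''\|\delta_hu\|^2dt+\frac12\int(\eta^2)'\|\nabla\delta_hu\|^2dt\\
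&\qquad-\int\eta^2\langle\delta_hf(u),\delta_hu\rangle\,dt\ \le\ k(h)^2+Ch^2.
\end{split}
\end{equation}
Let $\rho=\|\delta_hw_t\|_{-2}$. By \eqref{utt}, $\rho\le C$. The equation, together with \eqref{emb}, \eqref{coco}, H\"older's inequality and \eqref{flip}, also gives
\[
\rho\le\|\delta_hw\|+CI_h^{1/2}+C\|\nabla\delta_hu\|.
\]
Therefore, by \eqref{equi}, $\|\eta\rho\|_{L^2(\R)}\le C(k(h)+h)$.

Now let $\Lambda=\varepsilon/h$. We have $\delta_h^2w(t)=\int_t^{t+h}\delta_hw_t\,d\tau$, and $|\eta(t)|\le|\eta(\tau)|+Ch$ for $\tau\in[t,t+h]$. Hence \eqref{proj} yields, for $t$ in the support of $\eta$,
\[
|\eta(t)|\,\|P_\Lambda\delta_h^2w(t)\|\le\frac\varepsilon h\int_t^{t+h}|\eta|\rho\,d\tau+C\varepsilon h.
\]
Taking the $L^2$ norm in time, we get
\begin{equation}\label{low}
\|\eta P_\Lambda\delta_h^2w\|_{L^2(\R;L^2)}\le C_0\varepsilon\,(k(h)+h).
\end{equation}
Fix $\varepsilon=1/(2C_0)$. Since $\Lambda\to\infty$ as $h\to0$, \eqref{proj} and dominated convergence give
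\begin{equation}\label{high}
\|\eta Q_\Lambda\delta_h^2w\|_{L^2(\R;L^2)}\le C(h/\varepsilon)^{1/2}\|\nabla Q_\Lambda w\|_{L^2(K;L^2)}=o(h^{1/2}).
\end{equation}
We now use the identity $2\delta_h=\delta_{2h}-\delta_h^2$, as in the classical proof of Marchaud's inequality. By \eqref{low} and \eqref{high},
\[
2k(h)\le k(2h)+\tfrac12k(h)+o(h^{1/2}).
\]
Thus the numbers $m_j=2^{j/2}k(2^{-j})$ satisfy $m_j\le\frac{2\sqrt2}3m_{j-1}+o(1)$. Since $2\sqrt2<3$, we conclude that $m_j\to0$. Together with \eqref{equi}, this proves \eqref{half}.

\emph{Step 2: the energy equality.} By \eqref{breg} and \eqref{flip},
\[
\left|\langle-\Delta_pu+f(u)-g,\delta_hu\rangle-\delta_h\Pi(u)\right|\le I_h+C\|\nabla\delta_hu\|^2.
\]
Also, $(w,\delta_hw)=\frac12\delta_h\|w\|^2-\frac12\|\delta_hw\|^2$. Let $\zeta$ be smooth with compact support in the interior of $J$. We test the equation by $\zeta h^{-1}\delta_hu$ and use \eqref{half} with $\eta=1$ on the support of $\zeta$. For $h=2^{-j}\to0$ this gives
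\[
-\int\zeta'\Big(w,\frac{\delta_hu}h\Big)dt+\int\zeta\Big(\nabla w,\frac{\nabla\delta_hu}h\Big)dt+\int\frac\zeta h\,\delta_h\Big(\Pi(u)-\frac12\|w\|^2\Big)dt=o(1).
\]
Here $h^{-1}\delta_hu\to w$ in $L^2_{\rm loc}(H_0^1)$. In the last integral we move the difference onto $\zeta$. In the limit we obtain
\[
\int\zeta'E(\xi_u)\,dt=\int\zeta\|\nabla w\|^2dt.
\]
So the energy equality holds for all $s\le t$ outside a null set. By Lemma \ref{L42}, $\xi_u$ is continuous, and the equality extends to all $s\le t$.
\end{proof}

In the next lemma we use the multipliers of Kalantarov and Zelik \cite{KZ}. Their argument relies on the compactness of the embedding $D(A)\subset X$, which fails at the critical exponent. We use the compactness of the trajectories instead.

\begin{lemma}\label{L44}
Let \eqref{lip} hold, and let $u$ and $\tilde u$ be weak solutions on $J$ with values in a compact set $\mathcal K\subset X$. Put $v=u-\tilde u$ and
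\[
\Psi=\frac12\|\nabla v\|^2+(v_t,v)+2\|v_t\|_{-1}^2.
\]
Then $\Psi$ is locally absolutely continuous, and
\begin{gather}
\tfrac14\|\nabla v\|^2+\|v_t\|_{-1}^2\le\Psi\le\|\nabla v\|^2+3\|v_t\|_{-1}^2,\label{Psi1}\\
\Psi'+2\|v_t\|^2\le C(\mathcal K)\left(\|\nabla v\|^2+\|v_t\|_{-1}^2\right)\qquad\text{a.e. in }J.\label{Psi2}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{Psi1} follow from $|(v_t,v)|\le\frac14\|\nabla v\|^2+\|v_t\|_{-1}^2$. By \eqref{emb} and \eqref{utt}, the function $\psi=A^{-1}v_t$ is an admissible test function. Testing the equation for $v$ by $v$ and by $\psi$, and using \eqref{flip}, we get
\begin{gather}
\frac d{dt}\Big[\frac12\|\nabla v\|^2+(v_t,v)\Big]+I(u,\tilde u)\le\|v_t\|^2+C\|\nabla v\|^2,\label{d1}\\
\frac12\frac d{dt}\|v_t\|_{-1}^2+\|v_t\|^2\le|\langle\Delta_pu-\Delta_p\tilde u,\psi\rangle|+C\|\nabla v\|\,\|v_t\|_{-1}.\label{d2}
\end{gather}
Let $b=(|\nabla u|+|\nabla\tilde u|)^{p-2}$. By H\"older's inequality and \eqref{emb}, for every $M>0$,
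\[
\int_\Omega b|\nabla\psi|^2dx\le C\|(b-M)_+\|_{p/(p-2)}\|v_t\|^2+M\|v_t\|_{-1}^2.
\]
Since $\mathcal K$ is compact, the functions $|\nabla z|^p$ with $z\in\mathcal K$ are uniformly integrable. Hence $\|(b-M)_+\|_{p/(p-2)}\to0$ as $M\to\infty$, at a rate depending only on $\mathcal K$. For a suitable $M=M(\mathcal K)$, \eqref{coco} and Young's inequality therefore give
\[
4|\langle\Delta_pu-\Delta_p\tilde u,\psi\rangle|\le I(u,\tilde u)+\|v_t\|^2+C(\mathcal K)\|v_t\|_{-1}^2.
\]
Adding \eqref{d1} to four times \eqref{d2}, we obtain \eqref{Psi2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Parts (i) and (ii) follow from Lemmas \ref{L31} and \ref{L42}. Now assume \eqref{lip}. By Lemma \ref{L43}, every weak solution on $[0,T]$ satisfies the energy equality and has compact range in $X$. Uniqueness follows from Lemma \ref{L44} and Gronwall's inequality. Uniqueness and Lemma \ref{L32}(iii), in case (b), give the continuity of $(t,\varphi)\mapsto S(t)\varphi$. Consequently $\bigcup_{t\le T}S(t)B$ is compact whenever $B$ is compact, and Lemma \ref{L44} yields \eqref{stab}.
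\end{proof}

\section{Regular strong global attractor}

By Lemma \ref{L42}, all complete trajectories are continuous in $\cH$. Hence, by Theorem \ref{T2}(iii), $\cA$ is a strong global attractor. It remains to study its regularity.

We use the following Calder\'on--Zygmund estimate for smooth bounded domains (see \cite{BW}). If $p<q<\infty$, $H\in L^q(\Omega;\R^n)$, and $z\in X$ solves $\Delta_pz=\dv(|H|^{p-2}H)$, then
\begin{equation}\label{CZ}
\|\nabla z\|_q\le C(p,q,\Omega)\|H\|_q.
\end{equation}

\begin{lemma}\label{L51}
If \eqref{lip} holds, then $\cA$ is bounded in $W_0^{1,2p-2}(\Omega)\times H_0^1(\Omega)$.
\end{lemma}

\begin{proof}
Let $u$ be a complete trajectory; no constant below depends on $u$. Since $\cA$ is compact, Lemma \ref{L44} applies to $v=\delta_hu$. By \eqref{Psi1}, \eqref{Psi2} and the inequality $\|v_t\|_{-1}^2\le\|v_t\|\,\|v_t\|_{-2}$,
\[
\Psi'+\Psi\le C\left(\|\nabla v\|^2+\|v_t\|_{-2}^2\right).
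\]
By \eqref{Abound} and \eqref{utt}, we have $\int_\R\|\nabla v\|^2dt\le Ch^2$ and $\|v_t\|_{-2}\le Ch$. Since $\Psi$ is bounded on $\R$, integration from $-\infty$ gives $\Psi\le Ch^2$. Letting $h\to0$, we obtain $\|\nabla u_t(t)\|\le C$ for every $t$, and $\|u_{tt}(t)\|_{-1}\le C$ for almost every $t$.

The equation and \eqref{flip} now give $\|\Delta_pu(t)\|_{-1}\le C$ for almost every $t$. By continuity of $\Delta_pu$ in $X^*$, this bound holds for every $t$. Thus $\Delta_pu(t)$ is the divergence of a vector field bounded in $L^2(\Omega)$. We write this field as $|H|^{p-2}H$ and apply \eqref{CZ} with $q=2p-2$.
\end{proof}

In one dimension we use the variable $u_x-\int_0^xu_t\,dy$, which goes back to Andrews \cite{And} and Pego \cite{Pego}.

\begin{lemma}\label{L52}
If $\Omega=(0,1)$ and $\alpha=\frac1{2(p-1)}$, then $\cA$ is bounded in $C^{1,\alpha}[0,1]\times C^{1,\alpha}[0,1]$.
\end{lemma}

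\begin{proof}
Let $u$ be a complete trajectory; again no constant depends on $u$. Put $w=u_t$, $\sigma(s)=|s|^{p-2}s$, and
\[
W(t,x)=\int_0^xw(t,y)\,dy,\qquad G(t,x)=\int_0^x\big(f(u(t,y))-g(y)\big)dy.
\]
The equation says that the distribution $\partial_t(u_x-W)+\sigma(u_x)-G$ has zero $x$-derivative. Fix $l\in(0,1)$, write $D_l\phi(x)=\phi(x+l)-\phi(x)$, and put $d=D_l(u_x-W)$. Then
\begin{equation}\label{ode}
d_t=-D_l\sigma(u_x)+D_lG\qquad\text{in }\R\times(0,1-l).
\end{equation}
The right side is locally integrable. So, after a modification on a null set, $d(\cdot,x)$ is locally absolutely continuous on $\R$ and satisfies \eqref{ode} almost everywhere, for almost every $x$. Since $\cA$ is bounded in $\cH$,
\[
|D_lW|+|D_lG|\le C_1l^{1/2}.
\]

Suppose that $|d|>Ml^\alpha$ at some point, where $M\ge2C_1$. There $D_lu_x=d+D_lW$ has the sign of $d$ and modulus at least $|d|/2$. By \eqref{elem}, it follows that $\sgn(d)\,D_l\sigma(u_x)\ge2c_p|d|^{p-1}$ with a constant $c_p>0$. Since $\alpha(p-1)=\frac12$, we also have $|D_lG|\le C_1M^{1-p}|d|^{p-1}$. Fix $M$ so large that $C_1M^{1-p}\le c_p$. Then
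\[
\partial_t|d|\le-c_p|d|^{p-1}\qquad\text{a.e. on the set where }|d|>Ml^\alpha.
\]
If $|d(t_1,x)|>Ml^\alpha$, this inequality therefore persists for all $t<t_1$, and
\[
0<|d(t,x)|^{2-p}\le|d(t_1,x)|^{2-p}-c_p(p-2)(t_1-t),\qquad t<t_1.
\]
This is impossible as $t\to-\infty$. Hence $|d|\le Ml^\alpha$, and $|D_lu_x|\le Cl^\alpha$ almost everywhere. By continuity of $u$ in $X$, for every $t$ and $l$ the last bound holds for almost every $x$. Since $u_x(t,\cdot)$ has mean zero, it is bounded in $C^\alpha[0,1]$ uniformly in $t$.

Consequently $H=\sigma(u_x)-G$ is also bounded in $C^\alpha[0,1]$ uniformly in $t$. Extend $w$ as an odd and $H$ as an even $2$-periodic function of $x$. Then $w_t-w_{xx}=H_x$ in $\R^2$. With $\Gamma_\tau$ denoting the heat kernel on $\R$, we have
\[
w_x(t)=\partial_x\Gamma_1*w(t-1)+\int_0^1\partial_x^2\Gamma_\tau*H(t-\tau)\,d\tau.
\]
The first term is bounded in $C^1$. Since the derivatives of $\Gamma_\tau$ have integral zero,
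\[
\|\partial_x^j\Gamma_\tau*H\|_\infty\le C\tau^{(\alpha-j)/2},\qquad j=2,3.
\]
So the second term is bounded, and its increment over a distance $l<1$ is at most
\[
C\int_0^{l^2}\tau^{(\alpha-2)/2}d\tau+Cl\int_{l^2}^1\tau^{(\alpha-3)/2}d\tau\le Cl^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Only the optimality of $\alpha$ remains to be shown. Put
\[
\theta(x)=\sgn\left(x-\tfrac12\right)\frac{|x-\frac12|^{1/2}}{\left|\ln|x-\frac12|\right|},\qquad z(x)=\int_0^x|\theta|^{\frac1{p-1}}\sgn\theta\,dy.
\]
Then $\theta\in H^1(0,1)$, and $z(0)=z(1)=0$ by symmetry. For $f=0$ and $g=-\theta'\in L^2(0,1)$ we have $(z,0)\in\cN\subset\cA$. However,
\[
|z'(x)|=\left|x-\tfrac12\right|^\alpha\left|\ln|x-\tfrac12|\right|^{-\frac1{p-1}},
\]
so $z\notin C^{1,\beta}[0,1]$ for any $\beta>\alpha$.
\end{proof}

\appendix

\section{Auxiliary lemmas}

\begin{lemma}\label{A1}
For $p>2$ and $u,v,\psi\in X$,
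\begin{gather}
I(u,v)\ge c\|\nabla(u-v)\|_p^p,\label{mon}\\
0\le\tfrac1p\|\nabla v\|_p^p-\tfrac1p\|\nabla u\|_p^p+\langle\Delta_pu,v-u\rangle\le I(u,v),\label{breg}\\
|\langle\Delta_pu-\Delta_pv,\psi\rangle|^2\le CI(u,v)\int_\Omega(|\nabla u|+|\nabla v|)^{p-2}|\nabla\psi|^2dx.\label{coco}
\end{gather}
\end{lemma}

\begin{proof}
For $a,b\in\R^n$, the map $\sigma(a)=|a|^{p-2}a$ satisfies the standard inequalities
\begin{equation}\label{elem}
\begin{gathered}
(\sigma(a)-\sigma(b))\cdot(a-b)\ge c(|a|+|b|)^{p-2}|a-b|^2,\\
|\sigma(a)-\sigma(b)|\le C(|a|+|b|)^{p-2}|a-b|.
\end{gathered}
\end{equation}
They give \eqref{mon} and, by the Cauchy--Schwarz inequality, \eqref{coco}. The middle expression in \eqref{breg} is nonnegative by convexity. Adding to it the same expression with $u$ and $v$ interchanged gives $I(u,v)$, which proves the upper bound.
\end{proof}

\begin{lemma}\label{A2}
Let \eqref{H1}--\eqref{H3} hold.
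\begin{enumerate}
\item[(i)] The map $f:X\to X^*$ is bounded on bounded sets, and it takes weakly convergent sequences to strongly convergent ones.
\item[(ii)] The functional $E$ is continuous, weakly sequentially lower semicontinuous, bounded below, and bounded on bounded subsets of $\cH$. Its sublevel sets and the set $\cN$ are bounded.
\item[(iii)] If $\varphi_m\rightharpoonup\varphi$ in $\cH$ and $\limsup E(\varphi_m)\le E(\varphi)$, then $\varphi_m\to\varphi$ in $\cH$.
\item[(iv)] If \eqref{lip} holds and $\|u\|_X,\|v\|_X\le R$, then
\begin{equation}\label{flip}
\|f(u)-f(v)\|_{H^{-1}}\le C(R)\|\nabla(u-v)\|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The space $X$ is compactly embedded in $C(\overline\Omega)$ if $p>n$, and in $L^r(\Omega)$ otherwise. This gives (i), and it shows that $\int_\Omega F(u)\,dx$ is weakly sequentially continuous on $X$. By \eqref{H2}, there is $\nu\in[0,\lambda^p)$ such that
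\[
f(s)s\ge-\nu|s|^p-C,\qquad pF(s)\ge-\nu|s|^p-C.
\]
Hence $E(u,w)\ge c(\|\nabla u\|_p^p+\|w\|^2)-C$, and testing the stationary equation by its solution bounds $\cN$. This proves (ii). In (iii), lower semicontinuity forces the norms of both components to converge, and both spaces are uniformly convex.

Part (iv) is clear if $p>n$. If $p\le n$, then $n\ge3$, and $1+|u|^\gamma+|v|^\gamma$ is bounded in $L^{n/2}(\Omega)$ by \eqref{lip}. Therefore
\[
\|f(u)-f(v)\|_{2n/(n+2)}\le C(R)\|u-v\|_{2n/(n-2)},
\]
and \eqref{flip} follows from the Sobolev embedding.
\end{proof}

\begin{lemma}\label{A3}
Let $(n-2)p>2n$ and $f=g=0$. There are data $\varphi_m=(z_m,0)\to0$ in $\cH$, with $z_m\ne0$, such that for any dissipative solutions $u_m$ on $[0,\infty)$ with these data,
\[
\sup_m\ \sup_{0\le t\le1}\frac{\|u_{mt}(t)\|_{H^{-1}}}{\|\nabla z_m\|}=\infty.
\]
Thus \eqref{stab} fails for the compact set $B=\{0\}\cup\{\varphi_m\}$.
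\end{lemma}

\begin{proof}
We may assume that $0\in\Omega$. Fix $0\ne U\in C_c^\infty(\R^n)$ and a number $\kappa$ with $\frac2{p-2}<\kappa<\frac np$. For large $m$ put
\[
z_m(x)=m^{\kappa-1}U(mx),\qquad\varepsilon_m=m^{1-\kappa(p-2)/2}.
\]
Then $z_m\to0$ in $X$ and $\varepsilon_m\to0$. Define $U_m(s,y)$ by
\[
u_m(t,x)=m^{\kappa-1}U_m(m^2t/\varepsilon_m,mx),
\]
and extend it by zero outside $m\Omega$. In $m\Omega$ it solves
\[
\partial_s^2U_m-\varepsilon_m\Delta\partial_sU_m-\Delta_pU_m=0
\]
with data $(U,0)$. The energy inequality gives $\|\nabla U_m(s)\|_{L^p(\R^n)}\le\|\nabla U\|_{L^p(\R^n)}$.

Suppose that the supremum in the lemma is finite. By scaling,
\[
|(\partial_sU_m(s),\phi)|\le C\varepsilon_m\|\nabla\phi\|_{L^2(\R^n)},\qquad0\le s\le1,\quad\phi\in C_c^\infty(m\Omega),
\]
where inner products are now taken over $\R^n$. So $U_m(s)\to U$ in the sense of distributions for each $s\in[0,1]$. By the gradient bound and uniform convexity, $\nabla U_m(s)\to\nabla U$ in $L^p(\R^n)$. Testing the equation by $U$ gives
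\[
(\partial_sU_m(1),U)+\varepsilon_m(\nabla U_m(1)-\nabla U,\nabla U)+\int_0^1\!\!\int_{\R^n}|\nabla U_m|^{p-2}\nabla U_m\cdot\nabla U\,dy\,ds=0.
\]
Letting $m\to\infty$, we obtain $\int_{\R^n}|\nabla U|^pdy=0$, a contradiction.
\end{proof}

\end{document}
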